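\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\PP}{\textsc{Possible President}}
\newcommand{\SAT}{\textsc{3-SAT}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\bl}{\mathrel{\triangleright}}
\newcommand{\runin}[1]{\par\smallskip\noindent\textbf{#1}\ }

\title{Candidate nomination with few voters:\\
a short proof of the Copeland and Maximin dichotomies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \PP{} problem, every party sends one of its members to an election, and
we ask whether the nominees can be chosen so that a given party is the only
winner. Schlotter and Cechl\'arov\'a classified the complexity of this problem
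by the number of voters for Copeland$^\alpha$ and for Maximin. Their most
demanding case is Copeland with three voters and parties of size at most two,
which they settle using a restricted matching problem and recursively built
elections in which all scores are equal. We settle this case by a direct
reduction from \SAT{} whose correctness comes down to one count of defeats. The
same encoding of formulas handles all other hard cases, so we obtain short,
self-contained proofs of both dichotomies at full strength.
\end{abstract}

\section{Introduction}

Whether a party wins an election depends on whom it nominates, and also on whom
its rivals nominate. Faliszewski et al.~\cite{FGLLM16} modelled this situation
by letting the voters rank all potential candidates, and then deleting from the
rankings everybody except one nominee per party. Their \PP{} problem asks
whether some choice of nominees makes a given party win.

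We consider this problem for Copeland$^\alpha$ and Maximin, two rules based on
head-to-head contests, when the number of voters is a constant. Hardness proofs
need care in this setting, because a few voters can produce only very special
patterns of head-to-head results. We show that the simplest such patterns are
enough.

\runin{Related Work.}
The first results on \PP{} concern Plurality~\cite{FGLLM16}. Parameterized
analyses were given by Misra~\cite{Misra19} for Plurality and by Schlotter et
al.~\cite{SCT24} for positional scoring rules. Cechl\'arov\'a et
al.~\cite{CLTHH23} proved hardness for several rules, among them Copeland, Llull
and Maximin, with parties of size at most two. Lisowski~\cite{Lisowski22} noted
that it is easy to decide whether a party can have a Condorcet winner.

The closest work is that of Schlotter and Cechl\'arov\'a~\cite{SC25}, who proved
the two theorems below. Later papers treat Schulze voting~\cite{CRSS26}, the
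\textsc{Necessary President} problem~\cite{CS26}, and Nash-stable
nominations~\cite{CRSSW26}. We know of no proof of the two theorems other than
the original one.

\runin{Our contribution.}
Let $n$ be the number of voters and $\sigma$ the size of the largest party. Our
main purpose is to give a simpler proof of the following result.

\begin{theorem}[\cite{SC25}]\label{thm:copeland}
Fix $n$ and $\alpha\in[0,1]$. With $n$ voters and $\sigma=2$, \PP{} for
Copeland$^\alpha$ is $\NP$-complete if $n\ge3$, and also if $n=2$ and
$\alpha<1$. If $n=2$ and $\alpha=1$, the problem is in $\mathsf P$ for parties
of any size.
\end{theorem}

The companion result for Maximin then takes only a few more lines.

\begin{theorem}[\cite{SC25}]\label{thm:maximin}
Fix $n$. With $n$ voters, \PP{} for Maximin is in $\mathsf P$ if $n\le3$. If
$n\ge4$, it is $\NP$-complete already for $\sigma=2$.
\end{theorem}

The main saving is in Copeland with three voters. The proof in~\cite{SC25} first
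restricts \textsc{Maximum Matching with Couples} by nine reduction rules. It
then builds elections with equal scores (\emph{flat} elections) recursively,
substitutes six kinds of gadgets into them, and analyzes the result by an
induction followed by a case analysis of the gadgets. Our proof uses none of
these steps. It starts from ordinary \SAT{} and has one kind of gadget, a star.
Table~\ref{tab:summary} compares all the hard cases. The only outside result we
use is the $\NP$-completeness of \SAT. We do not revisit the results
of~\cite{SC25} that take the number of parties as a parameter.

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
rule & $n$ & source problem in~\cite{SC25} & here, always from \SAT\\
\midrule
Copeland$^\alpha$, $\alpha<1$ & 2 & \textsc{3-Coloring}
  & Theorem~\ref{thm:two}\\
Copeland$^\alpha$, any $\alpha$ & 3 & restricted matching with couples
  & Theorem~\ref{thm:three}\\
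Copeland$^1$ & 4 & \textsc{3-Coloring} & Theorem~\ref{thm:four}\\
Maximin & 4 & \SAT & election of Theorem~\ref{thm:four}\\
Maximin & 5 & \SAT & the same, plus one voter\\
\bottomrule
\end{tabular}
\caption{The basic hard cases, all with $\sigma=2$.}
\label{tab:summary}
\end{table}

\runin{Techniques.}
In our three-voter election, two voters cancel each other except on a set of
disjoint stars, and the third decides all remaining contests. The resulting
scores are far from equal, but only the centers of the stars compete with the
distinguished candidate. We adjust the score of each center separately by adding
dummy leaves to its star. The third voter ranks all leaves last, so no leaf can
win.

Several ingredients are borrowed. Lemma~\ref{lem:blocks} is classical; see
Dushnik and Miller~\cite{DM41} and Erd\H{o}s and Moser~\cite{EM64}. Bachmeier et
al.~\cite{BBG19} use forests of stars for hardness with few voters, and describe
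three voters as a pair plus a tie-breaker. Padding Copeland scores with dummies
is standard in election control~\cite{FHHR09,CFNT17}, where Yang~\cite{Yang20}
also treats Llull and Maximin together by way of undefeated candidates. Our
variable and occurrence parties come from the Maximin reductions
of~\cite{SC25}, and our four-voter election is a variant of the one used there.
Our two-voter reduction keeps the idea from~\cite{SC25} of giving the
distinguished candidate exactly three victories.

\section{Preliminaries}

\runin{Elections.}
An election has a set $C$ of candidates and $n\ge1$ voters, each of whom ranks
$C$ in a strict linear order. The set $C$ is partitioned into $t\ge2$
\emph{parties}. A \emph{nomination} is a set $N\subseteq C$ with exactly one
member in each party, and its members are the \emph{nominees}. Restricting all
rankings to $N$ gives the \emph{reduced election}. Scores and winners always
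refer to a reduced election.

\begin{center}
\fbox{\parbox{0.93\textwidth}{
Problem \PP{} for a voting rule $f$:\\
\textbf{Input:} An election, its parties, and one distinguished party
$P^\star$.\\
\textbf{Question:} Does some nomination make the nominee of $P^\star$ the only
winner under $f$?}}
\end{center}

\runin{Voting rules.}
Let $n(a,b)$ count the voters who rank $a$ above $b$. Then $a$ \emph{defeats}
$b$ if $n(a,b)>n/2$, and the two are \emph{tied} if $n(a,b)=n/2$. These
relations do not depend on the nomination. Under \emph{Copeland$^\alpha$}, a
nominee earns one point for every nominee it defeats and $\alpha$ points for
every nominee it is tied with; Copeland$^1$ is called \emph{Llull}. Under
\emph{Maximin}, the score of $a$ is $\min_{b\in N\setminus\{a\}}n(a,b)$. The
nominees of highest score win.

A nomination is a certificate, so all our problems are in $\NP$.\footnote{As
in~\cite{SC25}, this presumes that scores can be compared in polynomial time,
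which holds for instance for rational $\alpha$. The hardness proofs work for
every real $\alpha$ in the stated ranges.}
Under both rules a \emph{Condorcet winner}, that is, a nominee who defeats all
others, is the only winner. The first observation below will give the easy
cases, and the second lets us increase the number of voters.

\begin{observation}[\cite{Lisowski22}]\label{obs:condorcet}
One can decide in polynomial time whether some nomination has a Condorcet winner
in $P^\star$: test whether some $p\in P^\star$ defeats a member of every other
party.
\end{observation}

\begin{observation}\label{obs:padding}
Adding two voters with opposite rankings raises every $n(a,b)$ by one. Hence it
changes neither the Copeland$^\alpha$ nor the Maximin winners.
\end{observation}

\runin{Blocks.}
A \emph{block} $B_1\bl\dots\bl B_k$ is a sequence of disjoint, possibly empty
sets of candidates, called its \emph{layers}. We write $a$ for a layer $\{a\}$.
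The \emph{arcs} of the block are the pairs $(a,b)$ with $a$ in an earlier layer
than $b$.

\begin{lemma}\label{lem:blocks}
Given blocks no two of which share a candidate, we can construct in polynomial
time two voters who both rank $a$ above $b$ if and only if $(a,b)$ is an arc of
some block.
\end{lemma}

\begin{proof}
Make each unused candidate a block by itself. The first voter lists the blocks
one after another, each of them layer by layer. The second voter reverses the
order of the blocks and the order inside each layer, but keeps the order of the
layers inside each block. The voters agree on two candidates exactly when these
lie in different layers of one block.
\end{proof}

We say that these two voters \emph{realize} the blocks.

\runin{Encoding a formula.}
An instance $\varphi$ of the $\NP$-complete problem \SAT~\cite{GJ79} has a set
$X$ of variables and a nonempty set $K$ of clauses, each a set of three
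literals. The question is whether some truth assignment makes a literal true in
every clause. Let $L=\{x,\bar x:x\in X\}$, and let $\bar\ell$ be the negation of
$\ell\in L$. An \emph{occurrence} is a pair $o=(c,\ell)$ with $\ell\in c\in K$.
We write $O$ for the set of all occurrences, $O_c$ for those in the clause $c$,
and $O_\ell$ for those of the literal $\ell$. Thus $|O_c|=3$ and
$|O_\ell|\le|K|$.

All our reductions use the parties
\[
P^\star=\{p\},\qquad \{x,\bar x\}\quad(x\in X),\qquad \{c\}\quad(c\in K),
\qquad \{o^+,o^-\}\quad(o\in O).
\]
Any further candidate is a \emph{dummy}. It forms a party by itself, so it is
always nominated, and $\sigma=2$. For $A\subseteq O$ put $A^+=\{o^+:o\in A\}$
and $A^-=\{o^-:o\in A\}$. Call a nomination $N$ \emph{good} if
\begin{itemize}
\item[(G1)] $O_c^+\cap N\ne\emptyset$ for every clause $c$, and
\item[(G2)] $o^+\in N$ implies $\ell\in N$, for every occurrence $o=(c,\ell)$.
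\end{itemize}
Exactly one of $\ell,\bar\ell$ and exactly one of $o^+,o^-$ is nominated. So
(G2) is equivalent to
\begin{itemize}
\item[(G2$'$)] every nominated literal $\ell$ satisfies
$O_{\bar\ell}^+\cap N=\emptyset$, that is, $O_{\bar\ell}^-\subseteq N$.
\end{itemize}

\begin{lemma}\label{lem:good}
A good nomination exists if and only if $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
If $N$ is good, then every clause contains a nominated literal, so making the
nominated literals true satisfies $\varphi$. Given a satisfying assignment,
nominate the true literals, and nominate $o^+$ exactly for the occurrences $o$
of true literals. This nomination is good.
\end{proof}

In each hardness proof it therefore suffices to construct dummies and voters, in
polynomial time, such that for every nomination $N$,
\begin{equation}\label{eq:goal}
\text{$p$ is the only winner}\quad\Longleftrightarrow\quad\text{$N$ is good.}
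\end{equation}

\section{\texorpdfstring{Copeland$^\alpha$}{Copeland} voting rule}

We treat two, three and four voters in turn, and then deduce
Theorem~\ref{thm:copeland}.

\subsection{Two Voters}

\begin{theorem}\label{thm:llull}
With two voters, \PP{} for Llull is in $\mathsf P$.
\end{theorem}

\begin{proof}
The favorite nominee of either voter is undefeated. It has the largest possible
score $t-1$, so it is a winner. A sole winner is therefore the favorite of both
voters, and hence a Condorcet winner. Now apply
Observation~\ref{obs:condorcet}.
\end{proof}

\begin{theorem}\label{thm:two}
With two voters and $\sigma=2$, \PP{} for Copeland$^\alpha$ is $\NP$-hard for
every $\alpha\in[0,1)$.
\end{theorem}

\begin{proof}
Add a set $D_p$ of three dummies, and a set $D_\ell$ of two dummies for each
literal $\ell$. Let the voters realize the blocks
\[
p\bl D_p,\qquad c\bl O_c^-\quad(c\in K),\qquad
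\ell\bl(O_{\bar\ell}^+\cup D_\ell)\quad(\ell\in L).
\]
The arcs are the defeats, and all other pairs are tied. A nominee in a second
layer defeats nobody and scores at most $\alpha(t-1)$. A nominee in a first
layer is undefeated, and scores $\alpha(t-1)+(1-\alpha)k$ if it defeats $k$
nominees. For $p$ we have $k=3$. As $\alpha<1$, it follows that $p$ is the only
winner exactly when $k\le2$ for all clauses and all nominated literals. For the
clauses this says $O_c^-\not\subseteq N$, which is (G1). For the literals it
says $O_{\bar\ell}^+\cap N=\emptyset$, which is (G2$'$). This
proves~\eqref{eq:goal}.
\end{proof}

\subsection{Three Voters}

With three voters there are no ties. Let $\lambda(a)$ be the number of nominees
who defeat the nominee $a$. The score of $a$ is $t-1-\lambda(a)$ for every
$\alpha$, so the winners are the nominees that minimize $\lambda$.

\begin{theorem}\label{thm:three}
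With three voters and $\sigma=2$, \PP{} for Copeland$^\alpha$ is $\NP$-hard for
every $\alpha\in[0,1]$.
\end{theorem}

\begin{proof}
Give each $a\in K\cup L$ a set $S_a$ of candidates and a demand $d_a$:
\[
S_c=O_c^+,\quad d_c=1\quad(c\in K),\qquad\quad
S_\ell=O_{\bar\ell}^-,\quad d_\ell=|S_\ell|\quad(\ell\in L).
\]
The sets $S_a$ are pairwise disjoint. By (G1) and (G2$'$), a nomination $N$ is
good if and only if
\begin{equation}\label{eq:demand}
|S_a\cap N|\ge d_a\qquad\text{for every nominated }a\in K\cup L.
\end{equation}

\runin{Candidates and parties.}
Let $r=|X|+|K|$, and let $Q_1,\dots,Q_r$ list first the parties $\{x,\bar x\}$
and then the parties $\{c\}$. For each $i$ and each $a\in Q_i$, add a set $D_a$
of
\[
|D_a|=r+2-i-d_a
\]
new dummies. This number is positive, since $i+d_a\le|X|+|K|=r$ for a literal
and $i+d_a\le r+1$ for a clause. Add one more dummy $z$. There are $O(r^2)$
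dummies in total.

\runin{Preferences.}
The first two voters realize the blocks $(S_a\cup D_a)\bl a$ for $a\in K\cup L$.
The third voter has the ranking
\[
Q_1,\ Q_2,\ \dots,\ Q_r,\ p,\ z,\ \bigcup_{a\in K\cup L}(S_a\cup D_a),
\]
with an arbitrary order inside each set. Thus the members of $S_a\cup D_a$
defeat $a$. In every other contest the first two voters disagree and the third
voter decides.

\runin{Correctness.}
Fix a nomination $N$. The candidate $p$ loses exactly to the nominees of
$Q_1,\dots,Q_r$, so $\lambda(p)=r$. The dummy $z$ also loses to $p$, so
$\lambda(z)=r+1$. A nominee in $S_a\cup D_a$ loses to $p$, to $z$, and to all
nominees of $Q_1,\dots,Q_r$ other than $a$, so it loses at least $r+1$ times.
Finally, the nominee $a$ of $Q_i$ has
\[
\lambda(a)=(i-1)+|D_a|+|S_a\cap N|=r+1+\bigl(|S_a\cap N|-d_a\bigr).
\]
Hence $p$ is the only minimizer of $\lambda$ if and only if \eqref{eq:demand}
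holds. This proves~\eqref{eq:goal}.
\end{proof}

\subsection{Four or More Voters}

For Llull we still need a hard case with an even number of voters. Add two
dummies $y$ and $z$ to the encoding of $\varphi$, and let $\mathcal E$ be the
four-voter election in which
\begin{align*}
&\text{voters 1 and 2 realize} && \ell\bl O_\ell^+\quad(\ell\in L)
  &&\text{and}\quad K\bl y\bl z;\\
&\text{voters 3 and 4 realize} && O_c^+\bl c\quad(c\in K)
  &&\text{and}\quad y\bl z\bl(L\cup O^-).
\end{align*}
Only $y$ and $z$ are joined by an arc in both lines, and $n(y,z)=4$. Every other
arc $(a,b)$ has $n(a,b)=3$, and two candidates not joined by an arc are tied.

\begin{lemma}\label{lem:four}
In $\mathcal E$, the candidate $p$ is tied with all others. A nomination is good
if and only if every nominee other than $p$ is defeated by some nominee.
\end{lemma}

\begin{proof}
No arc involves $p$. In every nomination, any clause defeats $y$, the dummy $y$
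defeats $z$, and $z$ defeats all nominees in $L\cup O^-$. This leaves $K$ and
$O^+$. A clause $c$ is defeated exactly by the members of $O_c^+$, so all
clauses are defeated by nominees if and only if (G1) holds. For $o=(c,\ell)$,
the candidate $o^+$ is defeated exactly by $\ell$, so all nominees in $O^+$ are
defeated by nominees if and only if (G2) holds.
\end{proof}

\begin{theorem}\label{thm:four}
With four voters and $\sigma=2$, \PP{} for Llull is $\NP$-hard.
\end{theorem}

\begin{proof}
A nominee reaches the largest possible Llull score $t-1$ exactly when no nominee
defeats it. So Lemma~\ref{lem:four} gives~\eqref{eq:goal} for $\mathcal E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:copeland}]
By Observation~\ref{obs:padding}, Theorem~\ref{thm:three} covers all odd
$n\ge3$, Theorem~\ref{thm:two} covers all even $n\ge2$ when $\alpha<1$, and
Theorem~\ref{thm:four} covers all even $n\ge4$ when $\alpha=1$. The polynomial
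case is Theorem~\ref{thm:llull}.
\end{proof}

\section{Maximin voting rule}

The easy cases again reduce to finding a Condorcet winner, and the hard cases
reuse the election $\mathcal E$.

\begin{theorem}\label{thm:mm-easy}
With at most three voters, \PP{} for Maximin is in $\mathsf P$.
\end{theorem}

\begin{proof}
Suppose that $a$ is the only winner but not a Condorcet winner. Its score is at
most $\lfloor n/2\rfloor\le1$, so all other nominees score $0$. The favorite
nominee of any voter scores at least $1$. Hence $a$ is the favorite of every
voter, which makes it a Condorcet winner, a contradiction. Now apply
Observation~\ref{obs:condorcet}.
\end{proof}

\begin{theorem}\label{thm:mm-hard}
For each $n\in\{4,5\}$, \PP{} for Maximin is $\NP$-hard with $n$ voters and
$\sigma=2$.
\end{theorem}

\begin{proof}
For $n=4$, use $\mathcal E$. The score of $p$ is $2$, and another nominee scores
less than $2$ exactly when some nominee defeats it. So Lemma~\ref{lem:four}
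gives~\eqref{eq:goal}.

For $n=5$, add to $\mathcal E$ a voter with the ranking
\[
z,\ L,\ O^+,\ O^-,\ K,\ y,\ p.
\]
The score of $p$ is still $2$. So $p$ is the only winner exactly when every
other nominee $b$ has $n(a,b)\ge4$ for some nominee $a$. In that case $a$
defeats $b$ already in $\mathcal E$, and $N$ is good by Lemma~\ref{lem:four}.
Conversely, let $N$ be good. By the proof of Lemma~\ref{lem:four}, every nominee
other than $p$ receives from a nominee an arc in
\[
(L\times O^+)\ \cup\ (O^+\times K)\ \cup\ (K\times\{y\})\ \cup\
\bigl(\{z\}\times(L\cup O^-)\bigr)\ \cup\ \{(y,z)\}.
\]
The arc $(y,z)$ has four votes in $\mathcal E$. Each of the other arcs has three
votes there and gains the fifth voter. So $p$ is the only winner, which
proves~\eqref{eq:goal}.
\end{proof}

Theorem~\ref{thm:maximin} follows from Theorems~\ref{thm:mm-easy}
and~\ref{thm:mm-hard} and Observation~\ref{obs:padding}.

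\section{Conclusions and future research}

Both dichotomies of~\cite{SC25} follow from one encoding of \SAT{} and one
classical way of building pairs of voters. Our three-voter reduction also shows
that Copeland remains hard when the defeat relation arises from a linear order
by reversing the arcs of vertex-disjoint stars.

The number of parties in our reductions grows with the formula. They therefore
do not answer the question from~\cite{SC25} of whether Copeland with two or
three voters is fixed-parameter tractable in the number of parties. It would
also be interesting to see whether adjusting scores by dummy leaves can lower
the number of voters in hardness results for Copeland control~\cite{CFNT17}.

\begin{thebibliography}{99}\small

\bibitem{BBG19}
G.~Bachmeier, F.~Brandt, C.~Geist, P.~Harrenstein, K.~Kardel, D.~Peters, and
H.~G. Seedig.
$k$-Majority digraphs and the hardness of voting with a constant number of
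voters.
\emph{Journal of Computer and System Sciences} 105, 2019. arXiv:1704.06304.

\bibitem{CLTHH23}
K.~Cechl\'arov\'a, J.~Lesca, D.~Trellov\'a, M.~Han\v{c}ov\'a, and J.~Han\v{c}.
Hardness of candidate nomination.
\emph{Autonomous Agents and Multi-Agent Systems} 37, 2023.

\bibitem{CRSS26}
K.~Cechl\'arov\'a, J.~Rothe, \v{S}.~Schierreich, and I.~Schlotter.
Navigating the complexity landscape of nominee selection in Schulze voting.
arXiv:2604.11933.

\bibitem{CRSSW26}
K.~Cechl\'arov\'a, J.~Rothe, \v{S}.~Schierreich, I.~Schlotter, and
J.~Woitaschik.
Complexity of Nash-stable nominations in elections with parties.
arXiv:2612.48522.

\bibitem{CS26}
K.~Cechl\'arov\'a and I.~Schlotter.
Necessary President in elections with parties. arXiv:2602.10601.

\bibitem{CFNT17}
J.~Chen, P.~Faliszewski, R.~Niedermeier, and N.~Talmon.
Elections with few voters: candidate control can be easy.
\emph{Journal of Artificial Intelligence Research} 60, 2017. arXiv:1411.7812.

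\bibitem{DM41}
B.~Dushnik and E.~W. Miller.
Partially ordered sets.
\emph{American Journal of Mathematics} 63, 1941.

\bibitem{EM64}
P.~Erd\H{o}s and L.~Moser.
On the representation of directed graphs as unions of orderings.
\emph{Publications of the Mathematical Institute of the Hungarian Academy of
Sciences} 9, 1964.

\bibitem{FGLLM16}
P.~Faliszewski, L.~Gourv\`es, J.~Lang, J.~Lesca, and J.~Monnot.
How hard is it for a party to nominate an election winner?
In \emph{Proceedings of IJCAI}, 2016.

\bibitem{FHHR09}
P.~Faliszewski, E.~Hemaspaandra, L.~A. Hemaspaandra, and J.~Rothe.
Llull and Copeland voting computationally resist bribery and constructive
control.
\emph{Journal of Artificial Intelligence Research} 35, 2009.

\bibitem{GJ79}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability}. W.~H. Freeman, 1979.

\bibitem{Lisowski22}
G.~Lisowski.
Strategic nominee selection in tournament solutions.
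In \emph{Proceedings of EUMAS}, 2022.

\bibitem{Misra19}
N.~Misra.
On the parameterized complexity of party nominations.
In \emph{Proceedings of ADT}, 2019.

\bibitem{SC25}
I.~Schlotter and K.~Cechl\'arov\'a.
Candidate nomination for Condorcet-consistent voting rules.
In \emph{Proceedings of AAMAS}, pages 1858--1866, 2025.
Full version: arXiv:2502.03197.

\bibitem{SCT24}
I.~Schlotter, K.~Cechl\'arov\'a, and D.~Trellov\'a.
Parameterized complexity of candidate nomination for elections based on
positional scoring rules.
\emph{Autonomous Agents and Multi-Agent Systems} 38, 2024.

\bibitem{Yang20}
Y.~Yang.
On the complexity of constructive control under nearly single-peaked
preferences. arXiv:2002.03539.

\end{thebibliography}
\end{document}
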